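\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Simple exceptional groups of Lie type]{A short proof of Huppert's conjecture for simple exceptional groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tong-Viet proved that a finite group with the same character degree set as a
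simple exceptional group of Lie type $H$ is the direct product of $H$ and an
abelian group. We give a shorter proof, which handles the five families of
large rank together and does not use the computed lists of their character
degrees.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $\cd(G)$ for the set of degrees of its complex
irreducible characters. An abelian direct factor leaves this set unchanged.
Huppert \cite{Hu} conjectured that, up to such a factor, a nonabelian simple
group is determined by its degree set. This is true for the alternating groups
\cite{BTZ}. A recent preprint of Wang and Zheng gives the counterexample
$\mathrm{PSL}_4(5)$; see \cite[\S3]{BY}. Our aim is a simpler proof of the
following theorem of Tong-Viet \cite{TV}.

\begin{theorem}\label{main}
Suppose that $H$ is a finite simple exceptional group of Lie type and that $G$
is a finite group with $\cd(G)=\cd(H)$. Then $G\cong H\times A$ for an abelian
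group $A$.
\end{theorem}

Before \cite{TV}, the theorem was known for the types ${}^2\mathrm{B}_2$,
${}^2\mathrm{G}_2$, $\mathrm{G}_2$, ${}^3\mathrm{D}_4$, ${}^2\F_4$ and for
$\F_4(2)$; see \cite{Hu,Wa,TW1,TW2,T,TW3} and the references there. As in
\cite{TV}, these cases are quoted and not reproved. The groups that remain are
\begin{equation}\label{list}
\F_4(q)\ (q\ge3),\quad \E_6(q),\quad {}^2\E_6(q),\quad \E_7(q),\quad \E_8(q).
\end{equation}
The proof in \cite{TV} extracts about ten properties of each of these families
from L\"ubeck's computed lists of all their character degrees. It then compares
each family with every family of simple groups in turn. We use no result of
\cite{TV}, and the only individual degrees of these groups and their covers
that we look up are the unipotent ones and one entry of the \textsc{Atlas}.

We follow Huppert's strategy, in the form used in \cite{BTZ,TV}, but with the
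last two steps interchanged.

\smallskip
\textbf{Step 1:} $G'$ is perfect.

\textbf{Step 2:} Every chief factor $G'/M$ of $G$ is isomorphic to $H$.

\textbf{Step 3:} $G$ induces only inner automorphisms on $G'/M$.

\textbf{Step 4:} $M=1$.
\smallskip

The main simplification is in Step~2. There are two primes $\ell_1,\ell_2$ such
that at most two nontrivial degrees of $H$ are prime to both. A comparison of
two degrees $kx$ and $x^k$ shows that $G'/M$ is simple. Burnside's vanishing
argument shows that $\ell_1\ell_2$ divides its order. One inequality between
Artin's invariants \cite{Ar,KLST} then removes all classical groups except
$\mathrm{O}_8^+$. The new order of the steps also helps: for a covering group
of $H$ we no longer need a degree that divides no degree of $H$.

Several ingredients are borrowed. Pairs of tori are used in this way in
\cite{MSW} and in \cite{TV}. The use of the Guralnick--Tiep theorem in Step~4
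and of semisimple characters in Step~3 comes from \cite{TV}. The characters we
choose for the covering groups were used by Hung and Moret\'o
\cite[Proposition 2.3]{HM}, who checked a related property against L\"ubeck's
lists.

Section~\ref{s2} contains general results and Section~\ref{s3} the facts about
$\cd(H)$. The four steps occupy Sections~\ref{s4}--\ref{s7}.

\begin{notation}
A \emph{degree} of $G$ is a member of $\cd(G)$. We write $b(G)$ for the largest
degree and $k(G)$ for the class number, so that $b(G)^2<|G|$ if $G\ne1$. The
$p$-part and $p'$-part of $m$ are $m_p$ and $m_{p'}$, and $\Phi_j=\Phi_j(q)$ is
the $j$th cyclotomic polynomial at $q$. A \emph{primitive prime divisor} of
$a^j-1$ is a prime modulo which $a$ has order $j$. By Zsigmondy's theorem, one
exists whenever $a\ge2$ and $j>6$.
\end{notation}

\section{Preliminaries}\label{s2}

We use Clifford theory and Gallagher's theorem \cite[Chapters 6, 11]{Is} freely.

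\begin{lemma}\label{ext}
Let $S$ be a nonabelian simple group.
\begin{enumerate}
\item[(i)] Some nontrivial $\theta\in\Irr(S)$ extends to $\Aut(S)$. If $S$ is
of Lie type and is not the Tits group, the Steinberg character does.
\item[(ii)] If $S^k$ is a minimal normal subgroup of $Y$ and $\theta$ is as in
{\rm(i)}, then $\theta\times\dots\times\theta$ extends to $Y$, and
$k\theta(1)\in\cd(Y)$.
\item[(iii)] For each prime $r\ge5$, some degree of $S$ is divisible by $|S|_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the first claim of (ii) are \cite[Theorems 2--4, Lemma 5]{BCLP},
and (iii) is \cite[Corollary 2]{GO}. The inertia group of
$\theta\times1\times\dots\times1$ is the normalizer of the first factor, of
index $k$. The character extends to this group through its map to $\Aut(S)$,
and the extension induces irreducibly to $Y$.
\end{proof}

\begin{lemma}[{\cite[Lemma 12.3, Theorem 12.4]{Is}}]\label{solv}
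If $G'\ne G''$, then $G$ has a nonabelian quotient $G/N$ of one of the
following kinds, where $r$ is a prime.
\begin{enumerate}
\item[(i)] $G/N$ is an $r$-group.
\item[(ii)] $G/N$ is a Frobenius group with elementary abelian kernel $K/N$ of
order $r^a$, and $m=|G:K|\in\cd(G)$. For each $\theta\in\Irr(K)$, either
$m\theta(1)\in\cd(G)$ or $r^a\mid\theta(1)^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{Guralnick--Tiep \cite[Lemma 2.4, Theorems 1.4, 1.5]{GT}}]\label{GT}
Let $V$ be an elementary abelian normal subgroup of $E$ such that $E/V$ is in
the list \eqref{list} and acts faithfully and irreducibly on $V$. Then
$k(E)\le k(V\rtimes(E/V))\le|V|/2$.
\end{lemma}

\section{Character degrees of the groups of large rank}\label{s3}

From now on $H$ is in the list \eqref{list} and $q=p^f$ with $p$ prime. Write
$H=L/Z(L)$, where $L=\cG^F$ and $\cG$ is simply connected of rank $n$. The dual
group $H^*$ is the group of inner-diagonal automorphisms of $H$. Put
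\[
d=|Z(L)|=|H^*:H|\le 3,\qquad P=|H|_p=q^\nu .
\]
The degrees of the Weyl group are $2$ and distinct integers $\ge5$, and their
sum is $\nu+n$. So the order formula gives
\begin{equation}\label{order}
|L|_{p'}>\tfrac23\,q^nP,\qquad |H|<q^{2\nu+n}.
\end{equation}
We fix two maximal tori $T_1,T_2$ of $H^*$ and integers $e_1,e_2,u$ as follows.
\[
\begin{array}{l|c|cc|cc|c}
H&\nu&e_1&e_2&|T_1|&|T_2|&u\\ \hline
\F_4(q)&24&12&8&\Phi_{12}&\Phi_8&7\\
\E_6(q)&36&12&9&\Phi_3\Phi_{12}&\Phi_9&10\\
{}^2\E_6(q)&36&18&12&\Phi_{18}&\Phi_6\Phi_{12}&10\\
\E_7(q)&63&18&7&\Phi_2\Phi_{18}&\Phi_1\Phi_7&16\\
\E_8(q)&120&30&24&\Phi_{30}&\Phi_{24}&28
\end{array}
\]
In every row $\gcd(|T_1|,|T_2|)=d$, and $|T_i\cap H|=|T_i|/d$. Let $z_i$ be the
largest divisor of $\Phi_{e_i}$ prime to $e_i$, and let $\ell_i$ be a primitive
prime divisor of $p^{e_if}-1$. Then $\ell_i\mid z_i$ and
$\ell_i\equiv1\pmod{e_if}$. In particular $\ell_i\nmid6\nu f$.

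For semisimple $s\in H^*$ let $C(s)=C_{H^*}(s)$, and let $C^\circ(s)$ be the
group of rational points of the connected centralizer. Its index in $C(s)$ is
$1$ or $d$. We use four standard facts.

\smallskip
\textbf{(F1)} \emph{Jordan decomposition} \cite[Chapter 13]{DM},
\cite[Lemma 2.2]{HM}. The set $\Irr(L)$ is partitioned into series $\cE(L,s)$,
one for each semisimple class of $H^*$. The degrees in $\cE(L,s)$ are the
numbers $|H^*:C(s)|_{p'}\,\psi(1)$, where $\psi\in\Irr(C(s))$ lies over a
unipotent character of $C^\circ(s)$. The series consists of characters of $H$
if $s\in H$, and of faithful characters of $L$ otherwise. The same degree
formula describes $\Irr(H^*)$ in terms of semisimple elements of $L$, whose
centralizers are connected.

\textbf{(F2)} \emph{Regular tori} \cite[\S25]{MT}. The polynomial $\Phi_{e_i}$
occurs once in the order polynomial of $H$, and $e_i$ is a regular number. An
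element of $H^*$ of prime order dividing $z_i$ has centralizer conjugate to
$T_i$. For $\E_7(q)$ the same holds for $\Phi_{14}$ and a torus of order $q^7+1$.

\textbf{(F3)} \emph{Unipotent degrees} \cite[\S\S13.8, 13.9]{Ca},
\cite[\S3]{LMT}. A unipotent degree of $C^\circ(s)$ is the value at $q$ of a
monic divisor of its order polynomial, divided by a $\{2,3,5\}$-number. If $H$
has type $\E_6$, ${}^2\E_6$ or $\E_7$, it is divisible by $q$ unless the
character is trivial. The nontrivial unipotent degrees of $H$ are divisible by
$p$ and at most $P$. The least of them, $\mu$, satisfies $\mu^2<P$. Those prime
to $\ell_1\ell_2$ are $P$ and, except for $\E_7(q)$, one further number $y$:
\[
\begin{array}{ll}
\F_4(q):&\frac14q^4\Phi_1^4\Phi_2^4\Phi_3^2\Phi_6^2,\\[2pt]
\E_6(q):&\frac13q^7\Phi_1^6\Phi_2^4\Phi_4^2\Phi_5\Phi_8,\\[2pt]
{}^2\E_6(q):&\frac13q^7\Phi_1^4\Phi_2^6\Phi_4^2\Phi_8\Phi_{10},\\[2pt]
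\E_8(q):&\frac16q^{16}\Phi_1^8\Phi_2^6\Phi_3^2\Phi_4^4\Phi_5^2\Phi_7\Phi_8^2
\Phi_9\Phi_{10}^2\Phi_{12}\Phi_{14}\Phi_{15}\Phi_{20}.
\end{array}
\]

\textbf{(F4)} \emph{The Landazuri--Seitz bound} \cite[Table 5.3.A]{KL}. Every
nontrivial degree of $H$ exceeds $q^u$.

\smallskip
For $\E_7(q)$, all references to $y$ below are to be omitted. The formulas
above show that
\begin{equation}\label{y}
27f<y_p<p^{e_2f},\qquad y_{p'}>q^{10}>\nu f .
\end{equation}
By (F1) and (F2), an element of order $\ell_i$ gives the degree
$\Delta_i=|L|_{p'}/|T_i|$ of $H$.

\begin{lemma}\label{deg}
Let $x>1$ be a degree of $H$.
\begin{enumerate}
\item[(i)] If $\ell_i\mid x$, then $z_i\mid x$ and $x_{\ell_i}=|H|_{\ell_i}$.
\item[(ii)] If $x$ is prime to $\ell_1\ell_2$, then $x\in\{P,y\}$.
\item[(iii)] $x>1000$ and $x^5>b(H)$.
\item[(iv)] If $x$ is a prime power or a multiple of $P$, then $x=P$.
\end{enumerate}
\end{lemma}

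\begin{proof}
By (F1) and (F3), $x$ is the value of a monic divisor of the order polynomial
of $H$, times a rational number involving only $2,3,5$. The primes dividing
$z_i$ exceed $5$ and divide no factor of that polynomial except $\Phi_{e_i}$,
which occurs once. This proves (i).

Let $x$ come from $\cE(L,s)$ with $s\in H$. If $\ell_i\nmid x$, then $s$
centralizes an element of order $\ell_i$, so it is conjugate into $T_i\cap H$.
The groups $T_1\cap H$ and $T_2\cap H$ have coprime orders. Thus $s=1$ in (ii),
and (F3) applies. Part (iii) follows from (F4) and \eqref{order}, since
$10u>2\nu+n$.

A power of $\ell_i$ dividing $|H|$ is at most $\Phi_{e_i}<q^u$, so it is not a
nontrivial degree. Also $y$ is not a prime power. Hence (ii) gives the first
case of (iv). If $P\mid x$, then $P$ divides $|C(s)|$, so $s=1$ and $x\le P$.
\end{proof}

Put $j=2$ if $H$ is $\E_6(q)$ or $\F_4(2^f)$, and $j=1$ otherwise. Write
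$T,z,\ell,\Delta$ for $T_j,z_j,\ell_j,\Delta_j$.

\begin{lemma}\label{max}
\begin{enumerate}
\item[(i)] Suppose $H\ne\E_7(q)$. Then $C(s)=T$ for $1\ne s\in T\cap H$, and
every degree of $H$ prime to $\ell$ is either $\Delta$ or unipotent.
\item[(ii)] If $m>1$ is a degree of $H$ prime to $p$, then
$\lcm(m,\Delta_i)>b(H)$ for some $i$.
\item[(iii)] If $t>1$ divides $|\Out(H)|$, then $t\Delta\notin\cd(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $H\ne\E_7(q)$. Then $|T\cap H|=z$, so (i) follows from (F1) and (F2).
In (ii), either $z\mid m$ or $m=\Delta$, because $m$ is not unipotent. Both
$z\Delta$ and $\lcm(\Delta_1,\Delta_2)$ equal $|H|_{p'}$, which exceeds
$|H|^{1/2}$ by \eqref{order}. In (iii), $t\Delta$ is prime to $\ell$, so if it
is a degree it is unipotent and at most $P$. But $|T|<\frac43q^n$, so
$2\Delta>P$ by \eqref{order}.

Now let $H=\E_7(q)$. In (ii), some $z_i$ divides $m$, by Lemma~\ref{deg}. We
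have $z_i\Delta_i=|L|_{p'}/c$ with $c\le3(q+1)$ or $c\le7(q-1)$. Thus
$c^2<\frac23q^7$, and \eqref{order} gives $(z_i\Delta_i)^2>|H|$. In (iii),
suppose that $t\Delta$ comes from a pair $(s,\psi)$ as in (F1). It is prime to
$\ell$, so we may take $s\in T$. Then $\psi(1)=t\,|C(s):T|_{p'}>1$. However
$t_p\le f<q$, so by (F3) $\psi$ is a character of the cyclic group
$C(s)/C^\circ(s)$, a contradiction.
\end{proof}

\begin{lemma}\label{centre}
\begin{enumerate}
\item[(i)] If $d>1$, then $\cd(H^*)\not\subseteq\cd(H)$.
\item[(ii)] Let $E$ be a quasisimple group with $E/Z(E)\cong H$ and centre of
prime order $r$. Then $E$ has a faithful irreducible character $\chi$ such that
$r^a\chi(1)\notin\cd(H)$ for all $a\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii), $E$ is either $L$ or the double cover of ${}^2\E_6(2)$
\cite[Theorem 5.1.4]{KL}. The latter has a faithful character of degree
$45696=2^7\cdot3\cdot7\cdot17$ \cite{Atlas}. Each number $2^a\cdot45696$ is
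prime to $\ell_1\ell_2=19\cdot13$ and is divisible by $7$, unlike $P$ and
$y=2^7\cdot3^5\cdot5^2\cdot11\cdot17$. By Lemma~\ref{deg}(ii) it is not a
degree of $H$.

So let $d>1$ and $E=L$. Then $H=\E_6^\epsilon(q)$ with $q\equiv\epsilon\pmod3$,
or $H=\E_7(q)$ with $q\equiv\epsilon\pmod4$, where $\epsilon=\pm1$. Call
$s\in H^*$ \emph{special} if $C^\circ(s)$ has type $3\A_2$ or $\A_7$,
respectively. Special elements have order $d$. By
\cite[Tables 4.5.1, 4.7.3A]{GLS} they occur both inside and outside $H$, and
$|C(s)|$ is $dR_0$ inside and $dR_1$ outside, where
\[
(R_0,R_1)=\bigl(|\SL_3^\epsilon(q)|^3,\,|\SL_3^\epsilon(q^3)|\bigr)
\quad\text{or}\quad
\bigl(|\SL_8^\epsilon(q)|,\,|\SL_8^{-\epsilon}(q)|\bigr).
\]
A special element of $H$ lifts to an element of $L$ with centralizer of order
$R_0$. So $H^*$ has the degree $(|L|/R_0)_{p'}$. A special element outside $H$
gives a faithful character of $L$ of degree $(|L|/dR_1)_{p'}$. By (F1) and
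(F3), every $p'$-degree of $H$ equals $|H^*:C(t)|_{p'}$ for a semisimple
$t\in H$. It therefore suffices to rule out
\begin{equation}\label{values}
|C(t)|_{p'}=(R_0)_{p'}\qquad\text{and}\qquad|C(t)|_{p'}=d^{1-a}(R_1)_{p'}.
\end{equation}
Suppose one of these holds. Clearly $t\ne1$. Nor is $t$ special, since then
$|C(t)|=dR_0$, whereas some prime other than $d$ divides $R_1$ and not $R_0$.
Recall that the diagram of $C^\circ(t)$ is a proper subdiagram of the extended
Dynkin diagram. In type $\E_6$ it is invariant under the rotation of order $3$
if $C(t)\ne C^\circ(t)$ \cite[\S3]{Bo}.

Let $H=\E_7(q)$. Then $|C(t)|$ is divisible by a primitive prime divisor $v$ of
$q^8-1$, and by one of $q^e-1$ for some $e\in\{7,14\}$. A $\Phi_e$-torus of
$C^\circ(t)$ is not central there, as its centralizer has order $q^7\mp1$,
prime to $v$. So $\Phi_e$ divides the order polynomial of the semisimple part
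of $C^\circ(t)$. The only possible subdiagrams are $\A_6$ and $\A_7$, and $v$
excludes $\A_6$. Thus $t$ is special, a contradiction.

Let $H=\E_6^\epsilon(q)$. In the second case of \eqref{values}, $\ell$ divides
$|C(t)|$, so $|C(t)|=|T|$ by Lemma~\ref{max}(i). This is impossible because
$(R_1)_{p'}/|T|=(q^3-\epsilon)(q^6-1)$ is not a power of $3$. In the first case,
$|C(t)|_3=27w^6$, where $w=(q-\epsilon)_3$. The $3$-part of the order of any
maximal torus is at most $w^6$, and a Sylow $3$-subgroup of $C^\circ(t)$
normalizes a maximal torus \cite[II.5.19]{SS}. Hence $27$ divides
$|W|\cdot|C(t):C^\circ(t)|$, where $W$ is the Weyl group of $C^\circ(t)$. So
either $27$ divides $|W|$, or $9$ divides $|W|$ and the subdiagram is one of
the invariant ones $\emptyset$, $\A_1$, $3\A_1$, $4\A_1$, $\mathrm{D}_4$,
$3\A_2$. As $t\ne1$, the type is $3\A_2$ in both cases, again a contradiction.
\end{proof}

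\section{Verifying Step 1: $G'$ is perfect}\label{s4}

\begin{prop}\label{step1}
If $\cd(G)=\cd(H)$, then $G'=G''$.
\end{prop}

\begin{proof}
Otherwise take $G/N$ as in Lemma~\ref{solv}. If it is an $r$-group, then its
nonlinear degrees equal $P$ by Lemma~\ref{deg}(iv), and $r=p$. A character of
degree $\Delta$ then restricts irreducibly to $N$. Gallagher's theorem gives
$P\Delta\in\cd(G)$, contrary to Lemma~\ref{deg}(iv).

So $G/N$ is a Frobenius group, with $r\nmid m$ and $1<m<r^a$. If
$\chi\in\Irr(G)$ has degree $x$ and lies over $\theta\in\Irr(K)$, then
$\theta(1)\mid x$ and $x\mid m\theta(1)$. Hence, for every degree $x$,
\[
\lcm(m,x)\text{ divides a degree of }H,\qquad\text{or}\qquad r^a\mid x^2 .
\]
If $r=p$, taking $x=\Delta_1,\Delta_2$ contradicts Lemma~\ref{max}(ii). If
$r\ne p$, taking $x=P$ gives $m\mid P$, so $m=P$ by Lemma~\ref{deg}(iv). The
same lemma shows that $\mu\nmid P$, and hence that $\lcm(P,\mu)$ divides no
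degree. Taking $x=\mu$ now gives $r^a\le\mu^2<P=m$, a contradiction.
\end{proof}

\section{Verifying Step 2: the chief factor $G'/M$}\label{s5}

\begin{prop}\label{step2}
If $\cd(Y)\subseteq\cd(H)$, then every nonabelian minimal normal subgroup of
$Y$ is isomorphic to $H$.
\end{prop}

\begin{proof}
Write the subgroup as $S^k$ with $S$ simple.

\smallskip
(1) \emph{We have $k=1$.} Suppose $k>1$. By Lemma~\ref{ext} there is $x\ge3$
such that $x^k$ and $kx$ are degrees of $H$. If $\ell_i\mid x$, these two
degrees have the same $\ell_i$-part by Lemma~\ref{deg}(i). Then
$k\ge\ell_i^{\,k-1}$, which is false. So $x^k\in\{P,y\}$. If $x^k=P$ then
$k\mid\nu f$, and if $x^k=y$ then $k<e_2f$ by \eqref{y}. In both cases $k$ is
prime to $\ell_1\ell_2$, so $kx\in\{P,y\}$ as well. As $kx<x^k$, we get $kx=y$
and $x^k=P$. But then $y_{p'}\le k\le\nu f$, contrary to \eqref{y}.

\smallskip
Thus $Y/C_Y(S)$ is almost simple with socle $S$. For each $\theta\in\Irr(S)$
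there is a divisor $t$ of $|\Out(S)|$ with $t\theta(1)\in\cd(H)$, and we may
take $t=1$ if $\theta$ extends to $\Aut(S)$. Lemma~\ref{ext}(iii) gives
\begin{equation}\label{div}
|S|_r\le|H|_r\qquad\text{for all primes }r\ge5.
\end{equation}

(2) \emph{$S$ is not alternating of degree $m+1\ge7$.} Otherwise $m\in\cd(H)$,
so $m>1000$. The hook partition $(m-5,1^6)$ then gives a degree
$\binom m6>m^5>b(H)$ of $S$, by Lemma~\ref{deg}(iii). This is impossible.

\smallskip
(3) \emph{$\ell_1\ell_2$ divides $|S|$.} We first check that
\begin{equation}\label{out}
\gcd(|\Out(S)|,\ell_1\ell_2)=1,\qquad|\Out(S)|_p\le27f .
\end{equation}
For a sporadic group or the Tits group, $|\Out(S)|\le2$. Otherwise $S$ is of
Lie type, and its Steinberg degree equals $P$ by Lemmas~\ref{ext}(i)
and~\ref{deg}(iv). So $S$ is defined over a field of size $p^b$ with
$b\mid\nu f$. Now $|\Out(S)|$ divides $6bd_S$, where $d_S$ is prime to $p$.
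Either $d_S\le4$, or $S=\mathrm{L}_m^{\pm}(p^b)$ with $d_S\mid m$ and
$m(m-1)b=2\nu f$. Hence all primes dividing $|\Out(S)|$ divide $6\nu f$, and
$|\Out(S)|_p\le(6\nu f)_p\le27f$. This proves \eqref{out}.

Suppose that one of $\ell_1,\ell_2$ does not divide $|S|$, and call the other
one $r$. Choose $1\ne g\in S$, of order $r$ if $r$ divides $|S|$. Let
$1\ne\theta\in\Irr(S)$, with $t$ as above. If $r\mid\theta(1)$, then
$\theta(1)_r=|H|_r\ge|S|_r$ by Lemma~\ref{deg}(i), \eqref{div} and \eqref{out}.
So $\theta$ has $r$-defect zero and $\theta(g)=0$. If $r\nmid\theta(1)$, then
$t\theta(1)\in\{P,y\}$, and $p\mid\theta(1)$ by \eqref{y} and \eqref{out}.
Therefore
\[
0=\sum_{\theta\in\Irr(S)}\theta(1)\theta(g)=1+p\alpha
\]
with $\alpha$ an algebraic integer, which is absurd.

\smallskip
(4) \emph{$S$ is not sporadic or the Tits group.} Suppose it is. By (3),
Lemma~\ref{ext}(iii) and Lemma~\ref{deg}(i), the odd numbers $z_1,z_2$ divide
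$|S|$. All primes dividing $z_1$ are congruent to $1$ modulo $e_1$. The orders
in \cite{Atlas} involve no prime above $71$, and they show that $z_1$ is at
most $13^3$, $37$ or $31$, according as $e_1$ is $12$, $18$ or $30$. The numbers
$\Phi_{12}(q)$ for $q=3,4,5$ are the primes $73,241,601$. It follows that $q=2$
and that $H$ is $\E_6(2)$, $\E_7(2)$ or ${}^2\E_6(2)$. In the first two cases
$z_2$ is $73$ or $127$, which is too large. In the third, $13\cdot19$ divides
$|S|$, so $S$ is $\mathrm{Th}$, $\mathrm{B}$ or $\mathrm{M}$. Then $31$ divides
$|S|$ but not $|H|$, contrary to \eqref{div}.

\smallskip
(5) \emph{Identification.} Now $S$ is of Lie type in characteristic $p$, and
$|S|_p=P$. Let $J(S)$ be the set of $i$ such that $\Phi_i(p)$ occurs in the
order formula for $S$. Put $\omega=\max J(S)$ and
$\rho=(\log_p|S|_p)/\omega$. By \eqref{div} and Zsigmondy's theorem, every
$i>6$ in $J(S)$ lies in $J(H)$. By (3), $J(S)$ contains $e_1f=\max J(H)$. So
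$\omega=e_1f$ and $\rho=\nu/e_1$. With $\omega'$ the second largest member of
$J(H)$, we have
\[
\begin{array}{c|ccccc}
H&\F_4&{}^2\E_6&\E_6&\E_7&\E_8\\ \hline
\rho&2&2&3&7/2&4\\
\omega'/\omega&2/3&2/3&3/4&7/9&4/5
\end{array}
\]
Thus $\omega'/\omega\le1-1/(2\rho-1)$, with equality only for $\rho=2$. On the
other hand, if $S$ is classical, then $J(S)$ has the following member $i<\omega$.
\[
\begin{array}{c|ccccc}
S&\mathrm{L}_m&\mathrm{U}_m,\ \mathrm{U}_{m+1}\ (m\text{ odd})&
\mathrm{S}_{2m},\ \mathrm{O}_{2m+1}&\mathrm{O}^-_{2m}&\mathrm{O}^+_{2m}\\ \hline
\rho&\frac{m-1}2&\frac{m-1}4,\ \frac{m+1}4&\frac m2&\frac{m-1}2&\frac m2\\[2pt]
i/\omega&\frac{m-1}m&\frac{m-2}m&\frac{m-1}m&\frac{m-1}m&\frac{m-2}{m-1}
\end{array}
\]
Here $i/\omega\ge1-1/(2\rho-1)$, with equality only in the last column. In
particular $i\ge8$, so $i\in J(H)$ and $i\le\omega'$. This forces $\rho=2$ and
$S=\mathrm{O}_8^+(p^b)$, with $4b=e_2f$. But then
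$|S|_{\ell_2}=|H|_{\ell_2}^2$, contrary to \eqref{div}.

So $S$ is exceptional. The types ${}^2\mathrm{B}_2$, ${}^2\mathrm{G}_2$,
$\mathrm{G}_2$, ${}^3\mathrm{D}_4$ and ${}^2\F_4$ have $\rho\le1$. For the other
types, $\rho$ and $\omega$ determine the group, except that $\F_4$ and
${}^2\E_6$ share $\rho=2$. The group $\F_4$ has $\omega/2$ in its set $J$, and
${}^2\E_6$ with the same $\omega$ does not. The group ${}^2\E_6$ has
$5\omega/9$ in its set $J$, and $\F_4$ does not. In the two mixed cases these
numbers are $9f$ and $20f/3$, both larger than $6$. Hence $S\cong H$.
\end{proof}

\section{Verifying Step 3: no outer automorphisms}\label{s6}

\begin{prop}\label{step3}
If $H\le X\le\Aut(H)$ and $\cd(X)\subseteq\cd(H)$, then $X=H$.
\end{prop}

\begin{proof}
If $X\le H^*$, then $X$ is $H$ or $H^*$, and Lemma~\ref{centre}(i) applies.
Otherwise $XH^*/H^*$ has a subgroup of prime order. By
\cite[Theorem 2.5.12]{GLS}, this subgroup is generated by the image of a
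Steinberg endomorphism $\sigma$ of $\cG$ commuting with $F$, where
$\cG^\sigma$ is of one of the following kinds:
\begin{enumerate}
\item[(a)] the same type as $H$, over a proper subfield;
\item[(b)] $\E_6(q)$ with $H={}^2\E_6(q)$, or ${}^2\F_4(q)$ with $H=\F_4(2^f)$
and $f$ odd;
\item[(c)] ${}^2\E_6(q_0)$ with $H=\E_6(q)$ and $q\in\{q_0,q_0^2\}$.
\end{enumerate}
(The graph automorphism $\tau$ of $\E_6(q)$ is induced by $\sigma=\tau F$.)
Some prime $r$ dividing $z$ does not divide $|\cG^\sigma|$: take $r=\ell$ in
(a) and (b), and a primitive prime divisor of $q_0^9-1$ in (c).

Let $s\in T$ have order $r$. Then $\cE(L,s)$ consists of a single character
$\chi\in\Irr(H)$, of degree $\Delta$. Diagonal automorphisms preserve each
series, and $\sigma$ permutes the series through the action of its dual
$\sigma^*$ on semisimple classes \cite[Proposition 7.2]{Ta}. If $\chi$ were
$X$-invariant, the class of $s$ in the dual algebraic group would be
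$\sigma^*$-stable. By the Lang--Steinberg theorem it would contain a fixed
point of $\sigma^*$. The fixed point group has order $|\cG^\sigma|$, prime to
$r$, so this is impossible.

Thus a character of $X$ over $\chi$ has degree $t\Delta$, where $t>1$ divides
$|X:H|$. This contradicts Lemma~\ref{max}(iii).
\end{proof}

\section{Verifying Step 4: $M$ is trivial}\label{s7}

\begin{prop}\label{step4}
Suppose that $\cd(G)\subseteq\cd(H)$ and that $G'$ is perfect. Let
$M\le G'$ be normal in $G$, with $G'/M\cong H$ and $G/M=G'/M\times C/M$ for a
subgroup $C\ge M$. Then $M=1$.
\end{prop}

\begin{proof}
Suppose not. The hypotheses pass to quotients of $G$ by normal subgroups inside
$M$, so we may assume that $M$ is minimal normal in $G$.

If $M$ is nonabelian, a nonlinear irreducible character of $M$ extends to $G$
by Lemma~\ref{ext}. Since $P\in\cd(G/M)$, Gallagher's theorem gives a degree
that is a proper multiple of $P$. This contradicts Lemma~\ref{deg}(iv).

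So $M$ is an elementary abelian $r$-group, and by Clifford's theorem it is a
completely reducible module for $G'/M$. If this action is nontrivial, then $G'$
has a quotient $E$ as in Lemma~\ref{GT}, with $E/V\cong H$. We get
\[
|V||H|=|E|\le k(E)\,b(E)^2\le|V|\,b(H)^2/2<|V||H|,
\]
a contradiction.

Hence $M=Z(G')$. As $[G',C]\le M$ and $G'$ is perfect, the three subgroups
lemma gives $[G',C]=1$. So $G$ is the central product of $G'$ and $C$ over $M$,
and $|M|=r$ by minimality. The group $C/M\cong G/G'$ is abelian, so $C$ is the
direct product of an $r$-group and an abelian group. Take $\chi\in\Irr(G')$ as
in Lemma~\ref{centre}(ii), and take $\eta\in\Irr(C)$ over the same linear
character of $M$. Then $\chi(1)\eta(1)\in\cd(G)$ and $\eta(1)$ is a power of
$r$. This contradicts the choice of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the earlier results quoted in the introduction, we may assume that $H$ is in
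the list \eqref{list}. The group $G'$ is nontrivial, and it is perfect by
Proposition~\ref{step1}. Choose a chief factor $G'/M$ of $G$. It is nonabelian,
so Proposition~\ref{step2}, applied to $G/M$, gives $G'/M\cong H$. Let
$C/M=C_{G/M}(G'/M)$. Proposition~\ref{step3}, applied to $G/C$, gives
$G/M=G'/M\times C/M$. By Proposition~\ref{step4}, $M=1$. Therefore
$G=G'\times C$, where $G'\cong H$ and $C\cong G/G'$ is abelian.
\end{proof}

\end{document}
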